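# The Segal conjecture for $C_p$ without Ext

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Tate diagonal is a $p$-adic equivalence for every bounded below spectrum. It uses no spectral sequence, no higher Ext group and no topological Hochschild homology. The spectrum $(H\mathbb F_p^{\otimes p})^{tC_p}$ is an $H\mathbb F_p$-module, so it can be measured by counting maps into it from $H\mathbb F_p$. Because the Steenrod algebra is self-injective, these maps form a Hom group, and a short calculation of indecomposables bounds that group. We also construct the Hahn–Wilson spectral sequence directly from Milnor's description of the dual Steenrod algebra, without assuming Bökstedt periodicity or its Real form.

## 1. Introduction

Fix a prime $p$. Let $H=H\mathbb F_p$, and let $\mathcal A=H^*H$ be the Steenrod algebra, with augmentation ideal $\bar{\mathcal A}$. For a spectrum $X$, write
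$$\Delta_X\colon X\longrightarrow T(X)=(X^{\otimes p})^{tC_p}$$
for the Tate diagonal.

**Theorem 1.** *The map $\Delta_H$ is an equivalence. For every bounded below $X$, the map $\Delta_X$ is an equivalence after $p$-completion.*

For $p=2$, let $\mathrm NX$ be the Hill–Hopkins–Ravenel norm, $\sigma$ the sign representation, and $a\colon S^{-\sigma}\to S^0$ the Euler class. The Borel completion $\mathrm NX\to(\mathrm NX)^\wedge_a$ is an underlying equivalence, and on geometric fixed points it is $\Delta_X$ [NS, Remark III.1.5]. So Theorem 1 says that $\mathrm N\mathbb F_2$ is Borel complete, and that $\mathrm NX\to(\mathrm NX)^\wedge_a$ is a $2$-adic equivalence for all bounded below $X$. These are the forms of the Segal conjecture proved by Hahn and Wilson [HW]. The case $X=S^0$ is Lin's theorem.

Hahn and Wilson deduce them from the following two statements, which we also prove.

**Corollary 2.** *If $k+\ell<0$, then $\pi_{k+\ell\sigma}(\mathrm N\mathbb F_2)^\wedge_a$ is zero for $k\neq0$ and is $\mathbb F_2\{a^{-\ell}\}$ for $k=0$.*

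**Theorem 3.** *Let $\mathbb F_2[x]$ be the Hopf algebra on a primitive class of degree $1+\sigma$. Let $\mathbb F_2[a,u]$ be the comodule algebra with $|a|=-\sigma$ and $|u|=1-\sigma$, in which $a$ is primitive and $u\mapsto u\otimes1+a^2\otimes x$. There is a strongly convergent spectral sequence*
$$E_2=\lim_n\operatorname{Ext}^{s,\,k+\ell\sigma}_{\mathbb F_2[x]/x^{2^n}}\bigl(\mathbb F_2,\mathbb F_2[a,u^{\pm1}]\bigr)\Longrightarrow\pi_{k-s+\ell\sigma}(\mathrm N\mathbb F_2)^\wedge_a .$$
*Its $E_2$-term is the cohomology $\widehat{\operatorname{Ext}}_{\mathbb F_2[x]}(\mathbb F_2,\mathbb F_2[a,u^{\pm1}])$ of the completed cobar complex.*

### Earlier proofs

Lin [L] and Gunawardena [G] proved Theorem 1 for the sphere by computing Ext over $\mathcal A$ in all homological degrees; see also [LDMA, AGM]. Lunøe-Nielsen and Rognes [LNR] extended it to spectra of finite type. Nikolaus and Scholze [NS, Theorem III.1.7] reduced the general case to $X=H$.

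Hahn and Wilson proved the case $X=H\mathbb F_2$ by descent. They start from the calculation of Real topological Hochschild homology in [DMPR], derive Theorem 3, and compute its $E_2$-term with a second spectral sequence. Angelini-Knoll and Zou extended this method to odd primes (see the account in [N]). Carrick [C] gave a proof at $p=2$ from the Hill–Hopkins–Ravenel slice theorem.

The simplest previous proof I know is that of Nikolaus [N], which covers all primes. Its inputs are Bökstedt periodicity, the homotopy of $\mathrm{THH}(\mathbb F_p)^{tC_p}$, and the effect of the cyclotomic Frobenius. It identifies the Tate construction on each term of the Amitsur complex of $H^{\otimes p}\to\mathrm{THH}(\mathbb F_p)$. It then computes the cohomology of the resulting completed complex and applies the descent spectral sequence.

### What is new

The statements above are known. The contribution is their proofs.

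For Theorem 1, the new step is to test $T(H)$ with maps from $H$ instead of maps from spheres. The argument has three parts.

1. By a theorem of Margolis, maps from $H$ to $T(H)$ are $\mathcal A$-linear maps $L\to\mathcal A$, where $L$ is an explicit module.
2. The quotient $L/\bar{\mathcal A}L$ is spanned by one class of degree zero. Hence, in each degree, there are no more maps $H\to T(H)$ than maps $H\to H$.
3. The spectrum $T(H)$ is a nonzero $H$-algebra, so it is $H$ plus a sum of shifts of $H$. The count leaves no room for those extra summands.

Thus no resolution is built, and none of the THH calculations is needed. Beyond basic stable homotopy theory, we quote only the following.

- The functor $T$ is exact and $\Delta$ is lax symmetric monoidal [NS, Propositions III.1.1 and III.3.1]. These facts are formal.
- The algebra $\mathcal A$ is an increasing union of finite Hopf subalgebras $\mathcal A(n)$ [Mi]. It is free over each of them [MM, Theorem 4.4]. Each is self-injective, as is every finite connected Hopf algebra (see [MP]).
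- Nishida's formula for Steenrod operations on an extended power, stated in §3.

We include proofs of Margolis's theorem and of the Nikolaus–Scholze reduction.

For Theorem 3 we use the same descent as [HW], but replace its computational input. One power series identity gives both Bökstedt periodicity at $2$ and the coaction on $u$. This is done in §5, which is independent of §§2–4.

## 2. Maps out of $H$

**Lemma 4** (Adams–Margolis [AM], Moore–Peterson [MP]). *The module $\mathcal A$ is injective among graded left $\mathcal A$-modules.*

*Proof.* Let $M\subset M'$ be graded modules and let $f\colon M\to\mathcal A$ be a module map. Since $\mathcal A$ is finite in each degree, the degree-preserving $\mathbb F_p$-linear maps $M'\to\mathcal A$ form a product of finite sets. This is a compact space. Let $K_n$ be the closed subset of $\mathcal A(n)$-linear extensions of $f$.

A free module over a finite-dimensional self-injective algebra is injective. So $\mathcal A$ is injective over $\mathcal A(n)$, and $K_n$ is nonempty. The sets $K_n$ decrease, so they have a common point. It is an $\mathcal A$-linear extension of $f$. ∎

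Write $\operatorname{Hom}^n_{\mathcal A}$ for module maps that raise degree by $n$.

**Lemma 5** (after Margolis [Ma]). *Let $Y=\lim_jY_j$ be the limit of a tower of bounded below spectra whose homotopy groups are finite $p$-groups. Then, for all $n\in\mathbb Z$,*
$$[H,\Sigma^nY]\cong\operatorname{Hom}^n_{\mathcal A}(\operatorname{colim}_jH^*Y_j,\ \mathcal A).$$

*Proof.* Replacing $Y_j$ by $\tau_{\le j}Y_j$ changes neither the limit nor the colimit of cohomology. We may therefore assume that each $Y_j$ is built from finitely many shifts of $H$.

The natural map $[H,\Sigma^*Z]\to\operatorname{Hom}^*_{\mathcal A}(H^*Z,\mathcal A)$ is an isomorphism for $Z=H$. By Lemma 4, both sides take cofibre sequences in $Z$ to long exact sequences. So it is an isomorphism for each $Z=Y_j$, and these groups are finite in each degree. Pass to the limit over $j$; finiteness rules out a $\lim^1$ term. ∎

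## 3. The cohomology of the Tate tower

Let $N=H^{\otimes p}$ with its cyclic action, and let $W$ be the reduced real regular representation of $C_p$. Put
$$Y_j=\Sigma\,(S^{-jW}\otimes N)_{hC_p},\qquad L=\operatorname{colim}_jH^*Y_j .$$
The maps of the tower are induced by $S^0\to S^W$. This map is nonequivariantly null, and its cofibre is built from finitely many free cells. Hence, in the tower of cofibre sequences
$$(S^{-jW}\otimes N)^{hC_p}\to(S^{-jW}\otimes N)^{tC_p}\to Y_j,$$
the left terms have limit zero and the middle terms are constant. This gives the standard description
$$T(H)\simeq\lim_jY_j.\tag{1}$$
Each $Y_j$ is bounded below with finite $p$-groups as homotopy groups, because $N$ has these properties and $BC_p$ has finite skeleta.

### Nishida's formula

The module $L$ is the Singer construction on $\mathcal A$. This is a reformulation, due to Miller, of Nishida's calculation of Steenrod operations on extended powers [Ni]. See [BMMS, II.5.1], and see [LNR, §3 and Theorem 5.9] for the version for $C_p$. We need the following part of it, where $P^n$ means $Sq^n$ if $p=2$.

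> There are classes $[r,m]\in L$, for $r\in\mathbb Z$ and $m\in\mathcal A$, linear in $m$, with $[0,m]$ of the same degree as $m$. These classes span $L$, together with their Bocksteins if $p$ is odd. They satisfy
> $$P^n[r,m]=\sum_{0\le j\le n/p}\binom{r-(p-1)j-1}{n-pj}\,\bigl[r+(p-1)(n-j),\,P^jm\bigr].\tag{2}$$
> If $p$ is odd, they also satisfy
> $$P^1\beta[1-p,m]=\pm\beta[0,m]\pm[0,\beta m].\tag{3}$$

Here is how to read this at $p=2$. Write $H^*BC_2=\mathbb F_2[e]$. The Thom isomorphism identifies $L$ with $\Sigma H^*(N_{hC_2})[e^{-1}]$, where $Sq(e^i)=e^i(1+e)^i$ for all $i\in\mathbb Z$. Over $\mathbb F_2[e]$, the module $H^*(N_{hC_2})$ is generated by the external squares $\gamma(m)$ and by transfers. The transfers are killed by $e$. Modulo transfers, Nishida's formula is
$$Sq\,\gamma(m)=\sum_{j\ge0}(1+e)^{|m|-j}\,\gamma(Sq^jm).$$
Set $[r,m]=\Sigma\,e^{r-1-|m|}\gamma(m)$. Then (2) follows from the Cartan formula.

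For odd $p$, the usual notation is $L=\Sigma\,\Lambda(w)\otimes\mathbb F_p[v^{\pm1}]\otimes\mathcal A$, with $|w|=1$ and $|v|=2$. Then $[r,m]=\Sigma\,wv^{r-1}\otimes m$ and $\beta[r,m]=\pm\Sigma\,v^r\otimes m$. Equation (3) is the case $r=1-p$ of
$$P^1(v^r\otimes m)=r\,v^{r+p-1}\otimes m\pm wv^{r+p-2}\otimes\beta m.$$

### Indecomposables

The next lemma is the only calculation in the proof of Theorem 1. Adams, Gunawardena and Miller [AGM] determine Tor of the Singer construction in all homological degrees. We need only an upper bound on $\operatorname{Tor}_0$, which can be read directly from (2) and (3).

**Lemma 6.** *The quotient $L/\bar{\mathcal A}L$ is spanned by $[0,1]$.*

*Proof.* Write $\equiv$ for congruence modulo $\bar{\mathcal A}L$, and write $*$ for coefficients whose values do not matter.

We first show that $[r,m]\equiv0$ for all $r\ne0$ and all $m$, by induction on the $p$-adic valuation of $r$. Write $r=cn$, where $n$ is a power of $p$ and $p\nmid c$. By (2),
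$$P^n[r-(p-1)n,\,m]=c\,[r,m]+\sum_{0<j\le n/p}*\,[r-(p-1)j,\,P^jm].$$
Indeed, the first coefficient is $\binom{(c-p)n+(n-1)}{n}$, which is $c$ modulo $p$ by Lucas's theorem. (This also holds for a negative upper entry, since only its residue modulo $pn$ matters.) If $n=1$, the sum is empty. Otherwise no index $r-(p-1)j$ in the sum is divisible by $n$, so the sum is $\equiv0$ by induction. Hence $[r,m]\equiv0$.

Next, for any $n>0$, equation (2) gives
$$P^{pn}[-(p-1)^2n,\,m]=[0,P^nm]+\sum_{0\le j<n}*\,[(p-1)(n-j),\,P^jm].$$
So $[0,P^nm]\equiv0$ by the first step. For odd $p$, equation (3) gives $[0,\beta m]\equiv0$. Thus $[0,m]\equiv0$ for every $m\in\bar{\mathcal A}$, and only $[0,1]$ remains. ∎

## 4. The Segal conjecture

**Proof of Theorem 1 for $X=H$.** Suppose that a homogeneous module map $L\to\mathcal A$ kills $[0,1]$. By Lemma 6, its image $J$ satisfies $J=\bar{\mathcal A}J$. Since $J$ is bounded below, $J=0$. By (1) and Lemma 5, evaluation at $[0,1]$ therefore gives an injection
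$$[H,\Sigma^nT(H)]\cong\operatorname{Hom}^n_{\mathcal A}(L,\mathcal A)\hookrightarrow\mathcal A^n\qquad(n\in\mathbb Z).\tag{4}$$

The ring map $\Delta_H$ makes $T(H)$ an $H$-algebra. It is nonzero, because multiplication $N\to H$ induces a ring map from $T(H)$ to $H^{tC_p}\neq0$. Every $H$-module is a sum of shifts of $H$. Hence
$$T(H)\simeq H\oplus C,$$
where $\Delta_H$ is the inclusion of the first summand and $C$ is a sum of shifts of $H$.

By (4), the group $\mathcal A^n\oplus[H,\Sigma^nC]$ injects into the finite group $\mathcal A^n$. So $[H,\Sigma^nC]=0$ for all $n$, and therefore $C=0$. ∎

**Proof of Theorem 1 in general.** This is the reduction of [NS, Theorem III.1.7]. We use two elementary properties of $(-)^{tC_p}$.

- If $Z\to\{Z_n\}$ is a map to a tower and the connectivity of its fibres tends to infinity, then $Z^{tC_p}\simeq\lim_n Z_n^{tC_p}$. This holds because homotopy fixed points preserve limits and homotopy orbits preserve connectivity.
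- It preserves sums of uniformly bounded above spectra, because $BC_p$ has finite skeleta.

First let $X=\bigoplus_IH$. Then $X^{\otimes p}$ is the sum of $\bigoplus_IN$ and an induced spectrum, so
$$T(X)\simeq\lim_n\bigoplus_I(\tau_{\le n}N)^{tC_p}.$$
By naturality, $\Delta_X$ is induced by the sums of the maps $H\to(\tau_{\le n}N)^{tC_p}$.

For each $i$, the maps $\pi_iH\to\pi_i(\tau_{\le n}N)^{tC_p}$ are maps of finite groups. They give an isomorphism in the limit, by the case $X=H$. Their kernels and cokernels are thus towers of finite groups with limit zero, and such towers are pro-zero. They remain pro-zero after applying $\bigoplus_I$. Hence $\Delta_X$ is an equivalence.

Now let $X$ be any bounded below spectrum. The homotopy groups of $X/p$ are killed by $p^2$. So each $\tau_{\le n}(X/p)$ is built by finitely many extensions from shifts of spectra $\bigoplus_IH$. Since $T$ is exact, $\Delta$ is an equivalence on each of these truncations. By the first property above, $\Delta_{X/p}=\Delta_X/p$ is an equivalence. ∎

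**Proof of Corollary 2.** Let $Z=S^{-\ell\sigma}\otimes N$. The group in question is $\pi_kZ^{hC_2}$. The spectrum $Z_{hC_2}$ has no homotopy below degree $-\ell$. So for $k<-\ell$, the norm cofibre sequence and Theorem 1 give
$$\pi_kZ^{hC_2}\cong\pi_kZ^{tC_2}\cong\pi_kT(H)\cong\pi_kH.$$
For $k=0$, this isomorphism sends $a^{-\ell}$ to $1$. ∎

## 5. The Hahn–Wilson spectral sequence

Now let $p=2$. We work with spectra with $C_2$-action. For such a spectrum $Z$, write $\pi_*Z$ for its underlying homotopy, and put
$$\pi_{k+\ell\sigma}Z=\pi_k(S^{-\ell\sigma}\otimes Z)^{hC_2}.$$
We denote these bigraded groups by $\pi_\star Z$. In particular $\pi_\star N=\pi_\star(\mathrm N\mathbb F_2)^\wedge_a$. Give $H$ the trivial action. The Thom isomorphism gives $\pi_\star H=\mathbb F_2[a,u^{\pm1}]$, with $e=a/u$.

We use the following observation twice.

**(F)** Let $M$ be a bounded below $H$-module with $C_2$-action, with $\pi_*M$ finite in each degree. Suppose that homogeneous classes $b_\alpha\in\pi_\star M$ restrict to a basis of $\pi_*M$. They then define an equivalence $M\simeq\bigoplus_\alpha\Sigma^{|b_\alpha|}H$, and this sum is also a product. Hence $\pi_\star M=\prod_\alpha\mathbb F_2[a,u^{\pm1}]\,b_\alpha$ in each degree. In particular, $a$ acts injectively on $\pi_\star M$.

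Let $B=H\otimes H$ with the *trivial* action. The generator of $H^1(\mathbb{RP}^\infty)$ has two images $y,y'$ in $B^1(\mathbb{RP}^\infty)$. Milnor's theorem [Mi] says that
$$\pi_*B=\mathbb F_2[\xi_1,\xi_2,\dots],\qquad|\xi_i|=2^i-1,\qquad y'=y+\sum_{i\ge1}\xi_i\,y^{2^i}.\tag{5}$$

Let $R=H\otimes_NH$, with its two unit maps $\eta_L,\eta_R\colon H\to R$. Together they give an equivariant ring map $B\to R$. In $\pi_\star R$, write $u=\eta_L(u)$ and $u'=\eta_R(u)$.

**Proposition 7.** *There is a class $x\in\pi_{1+\sigma}R$ with $u'=u+a^2x$, and $\pi_*R$ is the polynomial ring on the underlying class of $x$.*

The comparison of coefficients below is modelled on the derivation of the relations in the equivariant dual Steenrod algebra [HK].

*Proof.* The $E_\infty$-ring $N$ is the tensor of $H$ with the $C_2$-set $C_2$. So $R$ is the tensor of $H$ with the homotopy pushout $*\sqcup_{C_2}*=S^\sigma$, and $B\to R$ is induced by the inclusion of the two fixed points. Cutting the circle at these points gives two arcs, which $C_2$ interchanges. On underlying spectra this decomposition gives $R\simeq H\otimes_BH$, with one factor for each arc.

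For $i\ge1$, choose a nullhomotopy of $\xi_i$ in the first factor. Its conjugate is a nullhomotopy in the second factor. By the cofibre sequence $C_{2+}\to S^0\to S^\sigma$, the two glue to a class
$$\tau_i\in\pi_{2^i-1+\sigma}R\qquad\text{with}\qquad a\tau_i=\xi_i .$$

By (5), the product of the maps $B/\xi_i\to H$ given by these nullhomotopies identifies $H$ with the tensor product over $B$ of the modules $B/\xi_i$. Each $(B/\xi_i)\otimes_BH$ is free over $H$ on two classes, which map to $1$ and to the underlying class of $\tau_i$. So the square-free monomials in the $\tau_i$ restrict to a basis of $\pi_*R$. By (F), $a$ acts injectively on $\pi_\star R$.

Now consider the equivariant square of the generator $y\in H^1(\mathbb{RP}^\infty)$:
$$\Sigma^\infty_+\mathbb{RP}^\infty\xrightarrow{\ \mathrm{diag}\ }(\Sigma^\infty_+\mathbb{RP}^\infty)^{\otimes2}\xrightarrow{\ y\otimes y\ }S^{1+\sigma}\otimes N\longrightarrow S^{1+\sigma}\otimes H.$$
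By the definition of the Steenrod squares, this class is
$$u\,(Sq^1y+e\,Sq^0y)=uy^2+ay.$$
It comes from $N$, on which $\eta_L$ and $\eta_R$ agree. Therefore, in $\pi_\star F(\mathbb{RP}^\infty_+,R)=(\pi_\star R)[[y]]$,
$$uy^2+ay=u'y'^2+ay'.\tag{6}$$

Substitute (5) into (6). The coefficients of $y^2$ and of $y^{2^{i+1}}$, for $i\ge1$, give
$$u'=u+a\xi_1,\qquad a\xi_{i+1}=u'\xi_i^2.$$
Put $\xi_i=a\tau_i$, and cancel $a^2$ in the second equation:
$$u'=u+a^2\tau_1,\qquad\tau_{i+1}=u'\tau_i^2.$$
Set $x=\tau_1$. The underlying class of $u'$ is $1$, so $\tau_i$ and $x^{2^{i-1}}$ have the same underlying class. The basis of square-free monomials in $\pi_*R$ is therefore $1,x,x^2,\dots$. ∎

**Proof of Theorem 3.** Let $R^s=H^{\otimes_N(s+1)}$ be the Amitsur complex of $N\to H$. The fibre $I$ of $N\to H$ is $1$-connective. The fibre of $N\to\operatorname{Tot}_nR^\bullet$ is $I^{\otimes_N(n+1)}$ (see [MNN, Proposition 2.14]), which is $(n+1)$-connective. Hence $N\simeq\operatorname{Tot}R^\bullet$, and there is a conditionally convergent spectral sequence
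$$E_2=H^s(\pi_{k+\ell\sigma}R^\bullet)\Longrightarrow\pi_{k-s+\ell\sigma}N.$$

Every stage and fibre $Z$ of the Tot tower is bounded below and has finite underlying homotopy groups. So $\pi_\star Z=\lim_m\pi_\star\tau_{\le m}Z$ is naturally profinite in each degree. All the $\lim^1$ terms therefore vanish, and the convergence is strong [Bo, Theorem 7.1].

It remains to identify $\pi_\star R^\bullet$. Let $u_0,\dots,u_s\in\pi_\star R^s$ be the images of $u$ from the $s+1$ factors, and write $u=u_0$. Let $x_i$ be the image of $x$ under the map $R\to R^s$ given by the factors $i-1$ and $i$. Since $R^s\simeq R\otimes_H\dots\otimes_HR$, Proposition 7 gives $\pi_*R^s=\mathbb F_2[x_1,\dots,x_s]$. By (F) and Proposition 7,
$$\pi_\star R^s=\mathbb F_2[a,u^{\pm1}][[x_1,\dots,x_s]],\qquad a^2x_i=u_i-u_{i-1},$$
where power series are taken in the graded sense.

A cosimplicial operator $f$ acts by a ring map that fixes $a$ and sends $u_i$ to $u_{f(i)}$. This map is continuous, because the $(x_1,\dots,x_s)$-adic topology is the one given by the Postnikov tower. Since $a$ acts injectively, the relation $a^2x_i=u_i-u_{i-1}$ determines the image of each $x_i$. For the cofaces we find the following.

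- The map $d^0$ sends $u$ to $u+a^2x_1$ and each $x_j$ to $x_{j+1}$.
- For $i\ge1$, the map $d^i$ fixes $u$. It sends $x_j$ to $x_j$ if $j<i$, to $x_j+x_{j+1}$ if $j=i$, and to $x_{j+1}$ if $j>i$.

This is the completed cobar complex for the stated coaction. It is the inverse limit of the cobar complexes
$$\mathbb F_2[a,u^{\pm1}]\otimes\bigl(\mathbb F_2[x]/x^{2^n}\bigr)^{\otimes\bullet}.$$
These are finite in each tridegree, so cohomology commutes with the limit. This gives the stated $E_2$-term. ∎
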